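\documentclass[10pt,notitlepage]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title[Optimal expansions of the second and third moment]{Optimal expansions of the second and third moment of $L(\frac12,\chi)$ in the hyperelliptic ensemble}
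\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We expand the second and third moment of $L(1/2,\chi_D)$, taken over monic square-free $D\in\F_q[t]$ of norm $X=q^{2g+1}$, into finitely many terms with rational exponents. The error is $O(X^{\theta_k+(k+1)\log_q2+\epsilon})$, where $\theta_2=(5+2\sqrt2)/34=0.2302\ldots$ and $\theta_3=(15+\sqrt{182})/86=0.3312\ldots$. For large $q$ both errors are smaller than $X^{1/2}$. We also show that $\theta_2$ and $\theta_3$ cannot be lowered in a formula of this kind that is uniform in $q$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the lower order terms in
$$M_k(g)=\sum_{D\in\mathcal H_{2g+1}}L\big(\tfrac12,\chi_D\big)^k,\qquad k=2,3,$$
where $q$ is odd and $\mathcal H_n$ is the set of monic square-free polynomials of degree $n$ in $\F_q[t]$. Put $X=q^{2g+1}$. For primes $q\equiv1\pmod 4$, Florea \cite{F2} evaluated $M_2$ with an error $O(X^{1/2+\epsilon})$ and $M_3$ with an error $O(X^{3/4+\epsilon})$. We continue both expansions past the square root of the size of the family, and we find the exponents at which they stop. These are
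$$\theta_2=\frac{5+2\sqrt2}{34}=0.23024\ldots,\qquad \theta_3=\frac{15+\sqrt{182}}{86}=0.33128\ldots.$$
By a \emph{quasi-polynomial of order $N$} we mean a polynomial in $g$ of degree less than $N$, whose coefficients may depend on $q$ and on $g\bmod N$.

\begin{theorem}\label{th1}
Let $\epsilon>0$. There are a finite set $\Sigma_2\subset\Q\cap(\theta_2,1]$ and an integer $N$, depending only on $\epsilon$, such that for every odd prime power $q$
$$M_2(g)=\sum_{\sigma\in\Sigma_2}q^{\sigma(2g+1)}P_\sigma(g)+O\big(q^K\,64^g\,q^{2g(\theta_2+\epsilon)}\big),$$
where the $P_\sigma$ are quasi-polynomials of order $N$. The number $K$ and the implied constant depend only on $\epsilon$ and on the characteristic. The elements of $\Sigma_2$ larger than $\frac14$ are among $1,\frac38,\frac13,\frac27,\frac3{11},\frac4{15}$.
\end{theorem}

\begin{theorem}\label{th2}
With the same conventions, there is a finite set $\Sigma_3\subset\Q\cap(\theta_3,1]$ such that
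$$M_3(g)=\sum_{\sigma\in\Sigma_3}q^{\sigma(2g+1)}Q_\sigma(g)+O\big(q^K\,256^g\,q^{2g(\theta_3+\epsilon)}\big),$$
where the $Q_\sigma$ are quasi-polynomials of order $N$. The elements of $\Sigma_3$ larger than $\frac38$ are among $1,\frac34,\frac5{12},\frac25$.
\end{theorem}

The two exponents are best possible, even if $64$ and $256$ are replaced by arbitrary constants.

\begin{theorem}\label{th3}
Let $k\in\{2,3\}$, let $\theta<\theta_k$, and let $p$ be an odd prime. There is no choice of a finite set $\Sigma\subset\mathbb R$ and of constants $N,K,C$ for which a formula
$$M_k(g)=\sum_{\sigma\in\Sigma}q^{\sigma(2g+1)}R_\sigma(g)+O\big(q^KC^gq^{2g\theta}\big),$$
with quasi-polynomials $R_\sigma$ of order $N$, holds uniformly for all $g$ and all powers $q$ of $p$.
\end{theorem}

For fixed $q$ the errors in Theorems \ref{th1} and \ref{th2} are $O(X^{\theta_k+(k+1)\log_q2+\epsilon})$. They improve on \cite{F2}, and on Diaconu's result quoted below, once $q>2^{12}$. For small $q$ we obtain no improvement. We also do not compute the lower order coefficients, and some of them may vanish.

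Over $\Q$, the first two moments of quadratic Dirichlet $L$-functions are due to Jutila \cite{Ju} and the third to Soundararajan \cite{So}. Diaconu, Goldfeld and Hoffstein \cite{DGH} approached the problem through multiple Dirichlet series and predicted a term of size $X^{3/4}$ in the third moment. For smoothed sums this term was established by Diaconu and Whitehead \cite{DW}.

Over $\F_q[t]$, Andrade and Keating computed the first moment \cite{AK1} and conjectured the main term of every moment \cite{AK2}. Florea found a term of size $X^{1/3}$ in the first moment \cite{F1}, whose dependence on $g\bmod3$ was determined by Jung \cite{Jung}. Besides the second and third moment, she also obtained the leading terms of the fourth \cite{F3}. The best earlier result on $M_3$ is that of Diaconu \cite{Di}, who extracted the term of size $X^{3/4}$ with an error $O(X^{2/3+\epsilon})$. The conjecture of \cite{AK2} is known for $q$ large in terms of $k$, by Bergstr\"om, Diaconu, Petersen and Westerland \cite{BDPW} and Miller, Patzt, Petersen and Randal-Williams \cite{MPPRW}. For $k\ge4$, Diaconu and Twiss \cite{DT} conjectured secondary terms with exponents decreasing to $1/2$.

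The second and third moment are attached to the finite root systems $A_3$ and $D_4$. Below the exponent $1/2$, however, the condition that $D$ be square-free acts like $4$ (respectively $14$) additional $L$-functions. Their functional equations enlarge the finite Weyl group to an infinite one, and this is the source of the irrational exponents.

We use Sawin's construction \cite{Sa} of multiple Dirichlet series from perverse sheaves, which extends that of Diaconu and Pa\c sol \cite{DP}. We also use the description of such sheaves by braided bialgebras, due to Kapranov and Schechtman \cite{KS} and applied to these series by Sawin and Whitehead \cite{SW}. The algebra in Lemma \ref{algebra} is modelled on Lusztig's divided powers and quantum Frobenius map \cite{Lu} and on Feigin's homomorphisms. The idea of detecting a natural boundary through accumulating zeros goes back to Estermann \cite{Es}.

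\section{Background and setup of the problem}

Polynomials in $\F_q[t]$ are always monic, $P$ is irreducible, and $d(f)=\deg f$. We fix a prime $\ell\nmid q$ and identify $\overline\Q_\ell$ with $\C$. For perverse sheaves and weights we refer to \cite{BBD}.

\subsection{Basic facts about the $L$-functions}
For square-free $D$ let $\chi_D(f)=(\frac Df)$ and $\cL(u,\chi_D)=\sum_f\chi_D(f)u^{d(f)}$. This is a polynomial of degree $d(D)-1$ if $D\ne1$, and it is $(1-qu)^{-1}$ if $D=1$. In both cases
\begin{equation}\label{fe}
\cL(q^{-1/2}v,\chi_D)=v^{d(D)}\,\cL(q^{-1/2}v^{-1},\chi_D)\cdot
\begin{cases}v^{-1}&d(D)\text{ odd},\\[2pt] v^{-2}\,\dfrac{1-q^{-1/2}v}{1-q^{-1/2}v^{-1}}&d(D)\text{ even}.\end{cases}
\end{equation}

\begin{lemma}\label{betti}
There are integers $c_\lambda$, for $\lambda\in\C^*$, with $\sum|c_\lambda|\le2^{2g(k+1)}$, such that for every $l\ge1$ the moment $M_k(g)$ over $\F_{q^l}$ equals $\sum c_\lambda\lambda^l$.
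\end{lemma}

\begin{proof}
This is the standard count used in \cite{BDPW}. Let $\mathcal V$ be the local system of rank $2g$ given by $H^1$ of the curves $y^2=D(t)$. Apply the trace formula to the graded pieces of $(\bigwedge\mathcal V)^{\otimes k}$, whose total rank is $2^{2gk}$. The ordered configuration space has a normal crossings compactification over $\Z$, so the Betti numbers agree with those over $\C$. The space of $2g+1$ unordered points in $\C$ is homotopy equivalent to a complex with $2^{2g}$ cells.
\end{proof}

\subsection{Preliminaries on formal series}
By Lemma \ref{betti}, we need only control the sizes of the numbers $\lambda$. We therefore treat them as symbols $[\lambda]$, with $[\lambda][\lambda']=[\lambda\lambda']$. By the trace formula, every finite sum over polynomials that occurs below takes the form $\sum c_\lambda\lambda^l$ over $\F_{q^l}$, with finitely many $c_\lambda\in\Q$. \emph{We identify such a sum with $\sum c_\lambda[\lambda]$.} Identities can be checked for each $l$ separately. Put
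$$\varpi=[q^{-1/2}],\qquad\kappa=[q^{-1}].$$

A \emph{monomial} in variables $z_1,\dots,z_r$ is an expression $m=[\lambda]z^\nu$ with $\nu\in\Z^r$. A \emph{point} is a choice of the real numbers $\log_q|z_i|$. It gives $m$ the modulus $|m|=|\lambda|\prod|z_i|^{\nu_i}$. A formal sum $F=\sum c_mm$ with $c_m\in\Q$ \emph{converges} on a compact set $\Omega$ of points if $\max_\Omega|m|\to0$ as $m$ runs over its support. These sums form a ring. At each point, $\|F\|$ is the largest $|m|$ with $c_m\neq0$. We write
$$F=O^*(m)\ \text{ if }\ \|F\|\le|m|,\qquad F=o^*(m)\ \text{ if }\ \|F\|<|m|.$$

A \emph{Tate monomial} is one of the form $\kappa^az^\nu$ with $a\in\Z$. A \emph{Tate series} is a sum of Tate monomials with integer coefficients. A \emph{denominator} is a finite product of factors $1-m$ with $m\ne1$ Tate. It is \emph{odd} if all its factors have the form $1-\kappa^{-1}m^2$ with $m$ Tate. An odd denominator remains one when Tate monomials are substituted for the variables.

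A denominator is not a zero divisor, since $(1-m)F=0$ makes the support of $F$ invariant under $m^{\pm1}$. The factor $1-m$ is a unit on a connected $\Omega$ on which $|m|\ne1$. We call a convergent series divided by a denominator \emph{meromorphic}. Clearing denominators gives two facts that we use without comment. A meromorphic series is determined by its restriction to one point. Two meromorphic series, on $\Omega_1$ and on $\Omega_2$, that agree at a common point define one on $\Omega_1\cup\Omega_2$.

Let $F_P$ be the series obtained from $F$ by raising each monomial to the power $d(P)$. For square-free $f$ let $F_f=\prod_{P|f}F_P$. A series $a=1+o^*(1)$ with integer coefficients factors uniquely as $\prod(1-m)^{-n_m}$, with $|m|<1$ and $n_m\in\Z$. We put
$$E(a)=\prod_{m\ne\kappa}(1-m/\kappa)^{-n_m}.$$
Then $E(aa')=E(a)E(a')$. If $a=1+o^*(\kappa)$, then $E(a)$ is a unit and equals the Euler product $\prod_Pa_P$. If $a$ is Tate, then $E(a)$ is meromorphic.

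\subsection{Outline of the proof}
We write the generating series of $M_k$ in terms of a double Dirichlet series $\Theta(b,c)$ whose local factors are described by two series $b$ and $c$. In Section \ref{seccont} we continue $\Theta(b,c)$ to the region $\|b\|,\|c\|<1$. In Section \ref{secwall} we show that when a monomial of $b$ or $c$ with positive coefficient reaches modulus $1$, the functional equation \eqref{fe} replaces $(b,c)$ by a new pair and the continuation goes on. In Section \ref{secorbit} we follow the resulting infinite sequence of pairs, which carries us to the exponent $\theta_k$. Theorems \ref{th1} and \ref{th2} are deduced in Section \ref{secproof}. Infinitely many of the steps produce a zero of the generating series, and this gives Theorem \ref{th3} in Section \ref{secopt}.

\subsection{Setup of the problem}
For $i,j\in\Z/2\Z$ define
$$\Theta_{ij}(b,c)=\sum_{\substack{D,f\text{ square-free}\\ d(D)\equiv i,\ d(f)\equiv j}}\chi_D(f)\,(\varpi b)_f\,(\varpi c)_D .$$
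This converges when $b,c=o^*(\varpi)$. Let $\Theta(b,c)$ be the vector of these four series. By quadratic reciprocity,
\begin{equation}\label{recip}
\Theta_{ij}(b,c)=[(-1)^{(q-1)/2}]^{ij}\,\Theta_{ji}(c,b).
\end{equation}

For a monomial $v$, define a linear map $\Lambda_v(a,b,c)=(a',b',c)$ by
$$a'\pm\varpi b'=\frac{a\pm\varpi b}{1\mp\varpi v}.$$
If $v$ is Tate, this map preserves Tate series. Suppose that $\Lambda_v^s(1,b,c)=a\cdot(1,\tilde b,\tilde c)$ and that $b,c,v=o^*(\varpi)$. Comparing Euler products for each fixed $D$ gives
\begin{equation}\label{insert}
E(a)\,(\Theta_{i0}\pm\Theta_{i1})(\tilde b,\tilde c)=\sum_{\substack{D,f\text{ square-free}\\ d(D)\equiv i}}(\pm1)^{d(f)}\chi_D(f)(\varpi b)_f(\varpi c)_D\,\cL(\pm\varpi v,\chi_D)^s .
\end{equation}
Our generating series is
$$W(x,y)=\sum_{g\ge0}\ \sum_{D\in\mathcal H_{2g+1}}\cL(\varpi x,\chi_D)^k\,(\varpi y)^{2g+1}.$$
For small $|x|$ and $|y|$, equation \eqref{insert} gives
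\begin{equation}\label{start}
W=E(a_0)\,(\Theta_{10}+\Theta_{11})(b_0,c_0),\qquad\text{where}\quad a_0\cdot(1,b_0,c_0)=\Lambda_x^k(1,0,y).
\end{equation}
We always write $|y|=q^\tau$. A pole of $W(1,y)$ at $\tau$ corresponds to the exponent $\sigma=\frac12-\tau$.

\section{Continuation of the double Dirichlet series}\label{seccont}

The aim of this section is the following lemma. It is a form, for sizes of Frobenius eigenvalues, of the continuation conjectured in \cite{DT}.

\begin{lemma}\label{cont}
Let $b,c$ be Tate series with $\|b\|,\|c\|<1$ on $\Omega$, and let $S$ be a new variable. There is an odd denominator $\Delta$, independent of $q$, such that $\Delta\cdot\Theta(Sb,Sc)$ converges on $\Omega\times\{|S|=1\}$.

More precisely, list the monomials having positive coefficient in $Sb$ as $(z_i)_{i\in I_1}$, and those in $Sc$ as $(z_i)_{i\in I_2}$, each repeated according to its coefficient. Then the factors of $\Delta$ have the form $1-\kappa^{-1}z^{2\alpha}$, where $\alpha\ne0$, all $\alpha_i\ge0$, and
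$$\mathfrak q(\alpha):=\sum_i\alpha_i^2-\Big(\sum_{i\in I_1}\alpha_i\Big)\Big(\sum_{i\in I_2}\alpha_i\Big)\le1 .$$
\end{lemma}

Setting $S=1$ defines $\Theta(b,c)$ as a meromorphic series whenever $\|b\|,\|c\|<1$. This agrees with the original sum if $b,c=o^*(\varpi)$. Since $\Delta$ is odd, the definition commutes with substituting Tate monomials for the variables.

\subsection{Two families of sheaves}
Let $I=I_1\sqcup I_2$ be a set of letters, each with a sign $\varsigma_i=\pm1$. For finitely supported $\nu\in\N^I$ put $\nu'=\sum_{I_1}\nu_i$, $\nu''=\sum_{I_2}\nu_i$ and $|\nu|=\nu'+\nu''$. Everything in degree $\nu$ depends only on the support of $\nu$, so in Lemmas \ref{algebra}--\ref{frob} we may take $I$ finite.

Let $\A^\nu$ be the space of tuples $\mathbf f=(f_i)$ with $d(f_i)=\nu_i$. Its \emph{diagonal} is the curve of tuples $((t-t_0)^{\nu_i})$, and $0$ is the point $(t^{\nu_i})$. Let $U'\subset\A^\nu$ be the open set where the $f_i$ are pairwise coprime, and $U\subset U'$ the one where $\prod f_i$ is square-free. On $U$ take the quadratic Kummer sheaf of
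$$\operatorname{Res}\Big(\prod_{i\in I_2}f_i,\prod_{i\in I_1}f_i\Big)\prod_{\varsigma_i=-1}\operatorname{disc}(f_i),\qquad\text{where }\operatorname{Res}(D,f)=\prod_{f(t_0)=0}D(t_0),$$
shifted by $|\nu|$. We extend it to $\A^\nu$ in two ways. The sheaf $\cI_\nu$ is its intermediate extension. The sheaf $\cF_\nu$ is obtained by extending by zero to $U'$, and then taking the intermediate extension. Both are perverse, and $\cF_\nu$ surjects onto $\cI_\nu$.

For $\cG=\cI$ or $\cF$, let $a_\cG(\mathbf f)$ be $\prod(-\varsigma_i)^{\nu_i}$ times the trace of Frobenius on the stalk of $\cG_\nu$ at $\mathbf f$. Write $a_\cG(\nu)$ for its value at $0$, and put
$$F_\cG=\sum_\nu a_\cG(\nu)\varpi^{|\nu|}z^\nu=1+\varpi\sum_i\varsigma_iz_i+\cdots.$$
We need three properties.
\begin{enumerate}[(a)]
\item The sheaves are equivariant under the substitutions $t\mapsto u^2t+u'$. Hence the stalk at $0$ is $H^*(\A^\nu,\cG_\nu)$ and the costalk is $H^*_c(\A^\nu,\cG_\nu)$, and the same holds for subquotients. If $\nu'\nu''$ is odd, scaling acts through a nontrivial character and the stalk vanishes.
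\item If $\nu_P$ is the vector of valuations of $\mathbf f$ at $P$, then
\begin{equation}\label{mult}
a_\cG(\mathbf f)=\prod_Pa_\cG(\nu_P)_P\prod_{P_1\ne P_2}\Big(\frac{P_1}{P_2}\Big)^{\nu''_{P_1}\nu'_{P_2}}.
\end{equation}
\item The group $H^{-j}(\cI_\nu)_0$ is pure of weight $|\nu|-j$, and it vanishes for $j\le1$ if $|\nu|\ge2$. If $\vee$ denotes the map $[\lambda]\mapsto[\lambda^{-1}]$, then
$$Z:=\sum_\nu\sum_{\mathbf f\in\A^\nu}a_\cI(\mathbf f)\varpi^{|\nu|}z^\nu=F_\cI^\vee .$$
\end{enumerate}
For $\cI$ these come from \cite[Theorem 1.1]{Sa} and its proof. The signs in $a_\cG$ absorb those in Pellet's formula for the M\"obius function. Purity follows from (a), since weights are bounded above on stalks and below on $H^*$. The proofs of (a) and (b) use only that the extension commutes with smooth pullback, external products and twists by lisse sheaves of rank one. They therefore apply to $\cF$ too.

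\subsection{A few lemmas}
Put $r_{ii}=-\varsigma_i$. For $i\ne j$ put $r_{ij}=-1$ if $i\in I_1$ and $j\in I_2$, and $r_{ij}=1$ otherwise. The \emph{shuffle algebra} is the free $\Z$-module on the words in $I$, graded by $\N^I$. Its product is the sum over shuffles, with a factor $r_{ij}$ each time a letter $j$ of the second word passes a letter $i$ of the first. With deconcatenation as coproduct, it is a braided bialgebra.

Let $e_i^{(n)}$ be the word $i\cdots i$ of length $n$, and $e_i=e_i^{(1)}$. Let $\cU$ be the subring generated by all the $e_i^{(n)}$. It is a sub-bialgebra, and we let $\cA$ be its graded dual over $\Z$. Let $\cB\subset\cU_\Q$ be the subalgebra generated by the $e_i$, which is the Nichols algebra. We write $\Tor^{\cA}_{j,\nu}$ for the part of degree $\nu$ of $\Tor_j^{\cA_\Q}(\Q,\Q)$, and likewise for $\cB$.

\begin{lemma}\label{algebra}
\begin{enumerate}[(i)]
\item If $\Tor^\cA_{j,\nu}\ne0$, then $\nu$ is the sum of the degrees of $j$ distinct nonempty words.
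\item The Hilbert series satisfy $\Hilb_\cA=\Hilb_\cB\prod_\alpha(1-z^{2\alpha})^{-n_\alpha}$ with integers $n_\alpha\ge0$. If $n_\alpha\neq0$, then $\alpha$ is supported on letters with $\varsigma_i=1$, and $\mathfrak q(\alpha)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Modulo $2$ the braiding is trivial, so $\cU/2$ and $\cA/2$ are ordinary Hopf algebras. The series $e_i(T)=\sum_ne_i^{(n)}T^n$ are group-like. Hence each product $e_{i_1}(T_1)\cdots e_{i_r}(T_r)$ defines a ring homomorphism $\cA/2\to\F_2[T_1,\dots,T_r]$. The coefficients of these products span $\cU/2$, so the homomorphisms are jointly injective. Thus $\cA/2$ is commutative and reduced.

By Borel's theorem \cite[Theorem 7.11]{MM}, a connected commutative graded Hopf algebra of finite type over $\F_2$ is a tensor product of algebras with one generator. So $\cA/2$ is a polynomial ring, and its $\Tor_j$ is the $j$th exterior power of its space of generators. The number of generators in any degree is at most the number of words of that degree. Finally, the bar complex of $\cA$ is finite and free over $\Z$ in each degree, so its homology over $\Q$ is no larger than over $\F_2$.

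(ii) If $\varsigma_i=-1$, then $e_i^{(n)}=e_i^n/n!$. If $\varsigma_i=1$, then $e_i^{(2n)}=(e_i^{(2)})^n/n!$ and $e_i^{(2n+1)}=e_ie_i^{(2n)}=e_i^{(2n)}e_i$. In the second case we have, for $j\neq i$,
\begin{equation}\label{shuffles}
\begin{gathered}
e_i^{(2)}e_j=(iij)+r_{ij}(iji)+(jii),\qquad e_je_i^{(2)}=(iij)+r_{ji}(iji)+(jii),\\
e_ie_je_i=(1-r_{ij}r_{ji})(iji).
\end{gathered}
\end{equation}
So $[e_i^{(2)},e_j]=r_{ij}e_ie_je_i$ lies in the augmentation ideal $\cB^+$. It follows that $\cB^+\cU_\Q$ is a two-sided ideal and a coideal. The quotient $\overline\cU$ is generated by the images $\bar e_i$ of the $e_i^{(2)}$ with $\varsigma_i=1$. These are primitive and have trivial braiding. Hence $\overline\cU$ is the enveloping algebra of the Lie algebra $\mathfrak n$ that they generate \cite[Theorem 5.18]{MM}. Also $\cU_\Q\cong\cB\otimes\overline\cU$ as graded spaces by \cite[Theorem 4.4]{MM}, whose proof is not affected by the braiding. This gives the product formula, with $n_\alpha=\dim\mathfrak n_{2\alpha}$.

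It remains to check the Serre relations in $\mathfrak n$. If $i,j$ lie in the same part of $I$, then $\bar e_i$ and $\bar e_j$ commute. Suppose they lie in different parts. The algebra $\cA_\Q$ is a quotient of the tensor algebra on the dual letters $e_i^*$. By \eqref{shuffles}, $e_i^{*2}$ commutes with $e_j^*$, and $e_j^{*2}$ with $e_i^*$. So the part of $\cA_\Q$ of degree $(4,2)$ in $(i,j)$ is spanned by
$$e_i^{*4}e_j^{*2},\qquad e_i^{*2}(e_i^*e_j^*)^2,\qquad e_i^{*2}(e_j^*e_i^*)^2 .$$
On the other hand $\cB_{(2,2)}\ne0$, because $e_ie_je_ie_j$ contains the word $ijij$ with coefficient $2$. As $\overline\cU_{(2,0)}\ne0$, we get $\dim\overline\cU_{(4,2)}\le2$. By the Poincar\'e--Birkhoff--Witt theorem this forces $[\bar e_i,[\bar e_i,\bar e_j]]=0$.

So $\mathfrak n$ is a quotient of the positive part of the Kac--Moody algebra of a complete bipartite graph \cite[Theorem 9.11]{Kac}. The roots of that algebra satisfy $\mathfrak q(\alpha)\le1$ \cite[Chapter 5]{Kac}.
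\end{proof}

\begin{lemma}\label{stalks}
We have $\dim H^{-j}(\cI_\nu)_0=\dim\Tor^\cB_{j,\nu}$ and $\dim H^{-j}(\cF_\nu)_0=\dim\Tor^\cA_{j,\nu}$.
\end{lemma}

\begin{proof}
We first pass to characteristic zero. Each sheaf is the image of a map from a $!$-extension to a $*$-extension. Extend source and target to $\prod\mathbb P^{\nu_i}$ by the full direct image. They are then direct summands of proper direct images from a normal crossings compactification, over $\Z_p$, of the ordered configuration space. There the sheaf is tame, and it is extended by $!$ along some boundary components and by $*$ along the others. So the nearby cycles of source and target are the corresponding sheaves in characteristic $p$. Nearby cycles are exact on perverse sheaves, so the same holds for the image. By (a) and proper base change, we may work over $\C$.

We use \cite[Theorems 3.3.1 and 3.3.3]{KS} for the category of $\Z^I$-graded spaces, braided by $(r_{ij})$ or its transpose. These theorems give an equivalence between connected graded bialgebras and factorizable systems of perverse sheaves on the spaces $\operatorname{Sym}^n\C$. The stalk at $0$ is the bar complex, graded duality corresponds to Verdier duality, and the tensor and Nichols algebras correspond to the extension by zero and the intermediate extension. In degree $\nu$ the underlying local system is induced from a character of the coloured braid group. This character is $-r_{ii}$ on a half twist of two points with letter $i$, and $r_{ij}r_{ji}$ on a full twist of points with letters $i\ne j$. It is therefore the monodromy of our Kummer sheaf, and the claim for $\cI$ follows.

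The direct images of the $\cF_\nu$ on $\operatorname{Sym}^{|\nu|}\C$ form a factorizable quotient of the extension by zero. Let $\cA'$ be the corresponding bialgebra. For $|\nu|\ge2$, the sheaf $\cF_\nu$ has no quotient supported on the diagonal, so $\Tor_1$ vanishes in degree $\nu$. Thus $\cA'$ is generated in degree one, and its dual is a sub-bialgebra of the shuffle algebra. If $\nu$ involves a single letter, then $\cF_\nu$ is the extension by zero, so this dual contains every $e_i^{(n)}$. If $\nu$ involves several letters, then $\cF_\nu$ has no subobject supported on the diagonal, so the dual has no generator in degree $\nu$. Hence the dual is $\cU_\C$ and $\cA'=\cA_\C$.
\end{proof}

\begin{lemma}\label{frob}
We have $F_\cF=F_\cI\prod_\alpha(1-\kappa z^{2\alpha})^{n_\alpha}$. The eigenvalues of Frobenius on $H^{-j}(\cF_\nu)_0$ have modulus at least $q^{|\nu|/2-j}$.
\end{lemma}

\begin{proof}
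Write
\begin{equation}\label{ratio}
F_\cF/F_\cI=\prod_{|\gamma|\ge2}\prod_\lambda\big(1-[\lambda]\varpi^{|\gamma|}z^\gamma\big)^{N(\gamma,\lambda)},\qquad N(\gamma,\lambda)\in\Z .
\end{equation}
Call $\gamma$ \emph{even} if $\gamma\in2\N^I$, and put $\lambda_\gamma=q^{|\gamma|/2-1}$. Replace every $[\lambda]$ by $1$. By Lemma \ref{stalks}, $F_\cF$ and $F_\cI$ become $1/\Hilb_\cA$ and $1/\Hilb_\cB$, evaluated at $(-\varsigma_iz_i)$. So by Lemma \ref{algebra}(ii), $\sum_\lambda N(\gamma,\lambda)$ equals $n_{\gamma/2}$ for even $\gamma$, and $0$ otherwise.

We show by induction that $N(\nu,\lambda)=0$ unless $\nu$ is even and $\lambda=\lambda_\nu$. Let $\cD_\lambda$ be the constant perverse sheaf on $\A^1$, twisted so that Frobenius acts by $\lambda$. For $\nu=\mu+\gamma_1+\dots+\gamma_s$ with all $\gamma_a$ even and nonzero, consider the direct image of
\begin{equation}\label{pieces}
\cI_\mu\boxtimes\cD_{\lambda_{\gamma_1}}\boxtimes\dots\boxtimes\cD_{\lambda_{\gamma_s}}
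\end{equation}
under the finite map $(\mathbf f,t_1,\dots,t_s)\mapsto\big(f_i\prod_a(t-t_a)^{\gamma_{a,i}}\big)_i$. It is pure, hence geometrically semisimple, and each of its constituents has support of dimension $|\mu|+s$.

Multiply $F_\cI$ by the factors in \eqref{ratio} with $|\gamma|<|\nu|$, and use the result to build a function on $\A^\nu$ by \eqref{mult}. By induction all these $\gamma$ are even, so they do not affect the residue symbols. The function is then a Dirichlet convolution of $a_\cI$ with M\"obius functions of polynomials $r$, each weighted by $\lambda_\gamma^{d(r)}$ and placed at $(r^{\gamma_i})_i$. It is therefore an integral combination of trace functions of summands of the direct images of \eqref{pieces}, with $|\mu|+s\ge2$. The term $\cI_\nu$, for which $s=0$, occurs once.

This function agrees with $a_\cF$ off the diagonal. On the diagonal it exceeds $a_\cF$ by $\sum_\lambda N(\nu,\lambda)[\lambda]$. Trace functions determine classes in the Grothendieck group. So the composition factors of $\mathcal N=\ker(\cF_\nu\to\cI_\nu)$ are of two kinds: constituents coming from \eqref{pieces} with $s\ge1$ and $|\mu|+s\ge2$, and the sheaves $\cD_\lambda$ on the diagonal, with multiplicities $\prod(-\varsigma_i)^{\nu_i}N(\nu,\lambda)$. In particular the $N(\nu,\lambda)$ all have the same sign. If $\nu$ is not even, their sum is zero, so they all vanish.

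Now let $\nu$ be even. For a single letter the claim follows from $F_\cF=1+\varsigma\varpi z$ and $F_\cI=(1-\varpi z)^{-\varsigma}$. For several letters, $\mathcal N$ has no subobject supported on the diagonal, and it is translation equivariant. Its costalk at $0$ thus lies in degrees at least $2$, so $H^1_c(\A^\nu,\mathcal N)=0$ by (a). All composition factors of $\mathcal N$ have $H^0_c=0$. If $\cD_\lambda$ is one of them, the eigenvalue $q\lambda$ on its $H^1_c$ must therefore occur in $H^2_c$ of another factor.

In \eqref{pieces} the degree $\mu$ is now even, so $H_c^{\le1}(\cI_\mu)=0$ unless $\mu=0$. A nonzero $H^2_c$ with $s\ge1$ thus requires $\mu=0$ and $s=2$. Then $q\lambda=q^2\lambda_{\gamma_1}\lambda_{\gamma_2}$, that is, $\lambda=\lambda_\nu$. This completes the induction and proves the product formula.

Every composition factor of $\cF_\nu$ now comes from \eqref{pieces}. By (c), the eigenvalues on its stalk at $0$ in degree $-j$ have modulus $q^{|\nu|/2-(j+s)/2}$, where $s\le j$.
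\end{proof}

\subsection{Proof of Lemma \ref{cont}}
By (c) and Lemma \ref{frob},
\begin{equation}\label{global}
Z\prod_\alpha(1-\kappa^{-1}z^{2\alpha})^{n_\alpha}=F_\cF^\vee .
\end{equation}
Substitute for the $z_i$ monomials of positive degree in $S$, whose maximal moduli on $\Omega\times\{|S|=1\}$ are less than $1$ and tend to $0$. By Lemmas \ref{algebra}(i), \ref{stalks} and \ref{frob}, each monomial of $F_\cF^\vee$ of degree $\nu$ has modulus at most $\prod_{w\in J}(q|z^{\deg w}|)$, for some set $J$ of distinct words of total degree $\nu$. Since $|z^{\deg w}|\to0$ as $w$ runs over all words, only finitely many of these products exceed a given positive number. So \eqref{global} converges.

Write $F_\cI=F_0+\varpi F_1+\varpi F_2$, where $\varpi F_1$ contains the terms with $\nu'$ odd and $\varpi F_2$ those with $\nu''$ odd. By (a) and (b), the part of $Z$ with $\nu''\equiv i$ and $\nu'\equiv j$ equals
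$$E(F_0)\,\Theta_{ij}(F_1/F_0,F_2/F_0).$$
By (c) we have $F_0=1+o^*(\kappa)$, so $E(F_0)$ is a unit. Also, for $e=1,2$, the series $F_e/F_0$ equals $\sum_{i\in I_e}\varsigma_iz_i$ plus terms of higher degree whose coefficients are $O^*(\varpi)$.

We now choose the letters so that $F_1/F_0=Sb$ and $F_2/F_0=Sc$. Begin with one letter for each monomial of $Sb$ and of $Sc$, with the multiplicity and sign of its coefficient. The discrepancy is then $o^*(\varpi)$. Add letters for the monomials of the discrepancy in the same way, and repeat. Each round multiplies the maximal norm of the discrepancy by at most $q^{-1/2}$, so the process converges.

The factor $1-\kappa^{-1}z^{2\alpha}$ is a unit if $|z^\alpha|<q^{-1/2}$ throughout. This holds for all but finitely many $\alpha$, and for every $\alpha$ that involves a letter added after the first round. We take for $\Delta$ the product of the remaining factors in \eqref{global}. The product in \eqref{global} preserves the parities of $\nu'$ and $\nu''$, so $\Delta$ serves for all four components. \qed

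\section{The functional equation}\label{secwall}

Let $v$ be a Tate monomial and $s\ge1$. Define $a_1,a_2,b',c'$ by
$$\Lambda_v^{-s}(1,b,c)=a_1\cdot(1,b_1,c_1),\qquad\Lambda_{1/v}^s(1,b_1,v^sc_1)=a_2\cdot(1,b',c').$$
We say that $(b',c')$ is obtained by \emph{flipping $sv$ in $b$}. Flips in $c$ are defined by exchanging the roles of $b$ and $c$.

Put $u=v^{-1}-v$ and $(1-\kappa\pm\varpi u)^s=h_0\pm\varpi h_1$. Since $(1\mp\varpi v)(1\pm\varpi/v)=1-\kappa\pm\varpi u$, we have
\begin{equation}\label{flip}
b'=\frac{bh_0+h_1}{h_0+\kappa bh_1},\qquad c'=\frac{(v-\kappa/v)^s\,c}{h_0+\kappa bh_1},\qquad a_1a_2=\frac{h_0+\kappa bh_1}{(1-\kappa v^{-2})^s}.
\end{equation}
Suppose that $|v|\ge1$ and $\max(|v|,\|b\|)\le H<q^{1/2}$. Then $a_1,a_2=1+o^*(1)$, and expanding gives
\begin{gather}
b'=b+su+O^*(\kappa H^3),\qquad c'=v^sc\,\big(1+O^*(\kappa H^2)\big),\label{rough}\\
\begin{gathered}
a_1=1+\kappa\big(\tbinom s2v^2-svb\big)+O^*(\kappa^2H^4),\\
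a_1a_2=1+\kappa\big(\tbinom s2u^2+sub+sv^{-2}-s\big)+O^*(\kappa^2H^4).
\end{gathered}\label{scalars}
\end{gather}

\begin{lemma}\label{wall}
Let $b,c$ be Tate series that converge near a point where $|v|=1$, $\|b-sv\|<1$ and $\|c\|<1$. Near this point there is a meromorphic vector $\Phi$ such that
$$\Theta(b,c)=E(a_1)\,\Phi\quad\text{where }|v|<1,\qquad\Phi=E(a_2)\,G\,\Theta(b',c')\quad\text{where }|v|>1.$$
Here $G$ is a matrix that converges wherever $|v|>q^{-1/2}$. The vector $\Phi$ has an odd denominator, formed from the monomials of $b$ and $c$ as in Lemma \ref{cont}. The same holds for flips in $c$.
\end{lemma}

\begin{proof}
At the given point, $b_1=b-sv+O^*(\kappa)$ and $c_1=c+O^*(\kappa)$. Choose a small $\eta>0$ and a compact neighbourhood on which $\|b_1\|,\|c_1\|<q^{-\eta}$. Put $\eta'=\eta/(2s)$, and let $T,V$ be new variables.

Let $\Phi(V,T)$ be the vector for which $\Phi_{i0}\pm\Phi_{i1}$ is the right side of \eqref{insert}, with $(Tb_1,Tc_1,V)$ in place of $(b,c,v)$. Then $(1-\kappa^{-1}V^2)^s\Phi$ is a power series in $T$, whose $n$th coefficient is a polynomial in $V$ of degree at most $s(n+2)$. It converges for $|V|\le q$ and small $|T|$.

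For $|V|\le q^{-\eta'}$ and $|T|\le q^\eta$, the left side of \eqref{insert} has $a=1+o^*(\kappa)$ and $\|\tilde b\|,\|\tilde c\|<1$. Lemma \ref{cont} gives an odd denominator $\Delta$, which we take divisible by $(1-\kappa^{-1}V^2)^s$, such that $\Delta\Phi$ converges at $|V|=q^{-\eta'}$, $|T|=q^\eta$. Only monomials of modulus at least $q^{-1/2}$ are needed to form $\Delta$. For $\tilde b$ and $\tilde c$, these are monomials of $sV+T(b-sv)$ and of $Tc$.

Each $V^eT^n$ that occurs in $\Delta\Phi$ has $0\le e\le sn+O(1)$. Hence $\Delta\Phi$ also converges for $|V|\le q^{\eta'}$ and $|T|\le1$. We put $\Phi=\Phi(v,1)$. The first identity is then \eqref{insert}.

For the second, take $|v|>1$ and $|T|$ small, and apply \eqref{fe} to each term of $\Phi(v,T)$. The factor $v^{s\,d(D)}$ changes $c_1$ into $v^sc_1$. The remaining factor depends only on the sign $\pm$ and on the parity of $d(D)$, and it defines $G$. Now apply the first part to $(b_1,v^sc_1,1/v)$ and continue to $T=1$. Flips in $c$ follow from \eqref{recip}.
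\end{proof}

\section{Iterating the functional equation}\label{secorbit}

In this section $|x|=1$. Put $(A,B)=(2,4)$ if $k=2$, and $(A,B)=(4,14)$ if $k=3$. We apply an infinite sequence of flips to the pair $(b_0,c_0)$ of \eqref{start}. Along with $(b,c)$ we record \emph{leading terms} $(\bar b,\bar c)$, starting from $(kx,y)$. A flip of $sv$ in $b$ sends these to $(\bar b+s/v-sv,\ v^s\bar c)$, and symmetrically for flips in $c$.

The flips come in blocks of two kinds. A \emph{long block} starts from $(\bar b,\bar c)=(kx+R,Y)$, where $Y$ is a monomial. It flips in turn
$$Y\text{ in }c,\qquad k\cdot xY\text{ in }b,\qquad x^kY^{k-1}\text{ in }c,$$
and then, if $k=3$,
$$3\cdot x^2Y\text{ in }b,\qquad x^3Y\text{ in }c.$$
It ends at $\big(kx+(x^kY^2)^{k-1}R,\ (x^kY)^{-1}\big)$. A \emph{short block} flips all the monomials of $R$ in $b$, equal ones together, in increasing order of their degree in $x$.

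We begin with long block $0$, in which $R=0$. It creates a new term.

\begin{lemma}\label{first}
Let $0\le\tau<1/A$, and let $\omega$ be whichever of $\kappa$ and $\kappa^2y^{2k}$ has the larger modulus. Every flip of block $0$ has $a_1,a_2=1+o^*(1)$. At the end of the block,
$$b=kx+\kappa y^{2k}R_k(x)+O^*(\omega y^{2k-2}),\qquad c=(x^ky)^{-1}+O^*(\omega y^{2k-3}),$$
where $R_2=2x^3+2x^5$ and $R_3=3x^7+8x^9+3x^{11}$.
\end{lemma}

\begin{proof}
We have $|y|\ge1$ and $|\kappa y^{2k-2}|<1$. The formulas below show that we may take $H=|y|^{k-1}$ at each step, which gives the first claim. With $J=\binom{k+1}2$, we start from
$$b=kx+O^*(\kappa),\qquad c=y(1-J\kappa x^2)+O^*(\kappa^2y).$$

For the first flip, the denominator in \eqref{flip} is $1-\kappa y^2+O^*(\kappa^2y^2)$. The numerator of the new $c$ is $y^{-1}\big(1-\kappa y^2-J\kappa x^2y^2+O^*(\kappa^2y^2)\big)$. With $v=xy$ we obtain
$$b=kv\big(1+\kappa y^2+O^*(\omega)\big),\qquad c=y^{-1}\big(1-J\kappa v^2+O^*(\kappa^2y^4)\big).$$

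For the second flip, the denominator is
$$1-k\kappa+\tbinom k2\kappa(v^2-2+v^{-2})+k^2\kappa(1-v^2)+O^*(\kappa^2y^4)=1-J\kappa v^2+O^*(\kappa y^{-2})+O^*(\kappa^2y^4).$$
This cancels the factor $1-J\kappa v^2$ in $c$. The numerator of the new $b$ is
$$kv\big(1+\kappa y^2+\tbinom k2\kappa v^2\big)+k/v-kv-\tbinom k3\kappa v^3+O^*(\omega y).$$
Since $k\binom k2-\binom k3=6k-10$ for $k=2,3$, we obtain
$$b=k(xy)^{-1}+\kappa y^3\big(kx+(6k-10)x^3\big)+O^*(\omega y),\qquad c=x^ky^{k-1}+O^*(\omega y^{3-k}).$$
If $k=2$, applying \eqref{rough} to the last flip with $H=|y|$ finishes the proof.

If $k=3$, the third flip has $v=x^3y^2$. Its denominator is $1-\kappa v^2+O^*(\kappa\omega y^2)$, and the numerator of the new $c$ is $v^{-1}(1-\kappa v^2)+O^*(\omega)$. We obtain
$$b=3x^2y+\kappa y^5(3x^4+8x^6+3x^8)+O^*(\omega y^3),\qquad c=x^{-3}y^{-2}+O^*(\omega).$$
For the last two flips we apply \eqref{rough} with $H=|y|$.
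\end{proof}

At the end of block $0$ we add $R=\kappa y^{2k}R_k(x)$ to $\bar b$. This is a sum of $B$ monomials with positive signs. We then perform short block $1$, long block $1$, short block $2$, long block $2$, and so on. Up to powers of $x$, short block $j$ flips $B$ copies of a monomial $X_j$, and long block $j$ starts from $\bar c=Y_j$, where
\begin{equation}\label{rec}
Y_0=y,\qquad X_1=\kappa y^{2k},\qquad Y_j=X_j^B/Y_{j-1},\qquad X_{j+1}=Y_j^A/X_j\qquad(j\ge1).
\end{equation}
By induction, the degrees in $y$ satisfy
\begin{equation}\label{degrees}
\deg Y_j\ge3\deg X_j,\qquad\deg X_{j+1}\ge(k-1)\deg Y_j>0,\qquad\deg Y_j\text{ is odd}.
\end{equation}

Let $\beta$ be the smaller root of $(1+\beta)^2=AB\beta$. Thus $\beta=3-2\sqrt2$ for $k=2$, and $\beta=27-2\sqrt{182}$ for $k=3$. Put
$$\tau_\infty=\Big(2k-\frac{1+\beta}B\Big)^{-1}=\frac12-\theta_k .$$
Numerically $\tau_\infty=0.26975\ldots$ or $0.16871\ldots$, so $1/(2A)<\tau_\infty<1/A$. At $\tau=\tau_\infty$, the recursion \eqref{rec} gives
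\begin{equation}\label{geom}
\log_q|Y_j|=\tau_\infty\beta^j,\qquad\log_q|X_j|=\tau_\infty(1+\beta)\beta^{j-1}/B .
\end{equation}

Let $\tau_j$ be the value of $\tau$ at which $|Y_j|=1$, and $\tau_j'$ the value at which $|X_j|=1$. We call these the \emph{times} of the flips in the corresponding blocks. By \eqref{rec} and \eqref{geom},
$$0=\tau_0<\tau_1'<\tau_1<\tau_2'<\cdots,\qquad\tau_\infty-\tau_j=\frac{\tau_\infty\beta^j}{\deg Y_j}\longrightarrow0 .$$
The next lemma shows that no further term has to be added to $\bar b$ or $\bar c$.

\begin{lemma}\label{later}
Consider a flip after block $0$, and let $\tau$ lie between its time and $\tau_\infty$, inclusive. Before and after the flip,
$$\|\bar b\|,\|\bar c\|\le q^{0.08},\qquad\|b-\bar b\|,\|c-\bar c\|\le q^{-0.15}.$$
\end{lemma}

\begin{proof}
Up to powers of $x$, the leading monomials are $X_j^{\pm1}$, the $Y_j^l$ with $|l|\le k-1$, the $X_j^l/Y_{j-1}$ with $0\le l\le B$, and the $Y_j^l/X_j$ with $0\le l\le A$, where $j\ge1$. Those that occur up to the given flip have modulus at most $\max(|X_j|,|X_{j+1}|,|Y_j|^{k-1})$. These moduli increase with $\tau$, and by \eqref{geom} they are at most $q^{0.08}$.

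For the second bound we argue by induction, using \eqref{rough} with $H=q^{0.08}$. A flip in $b$ keeps the old error in $b$, multiplies the bound for the old error in $c$ by $|v|^s$, and adds new errors of norm at most $q^{-0.76}$. The same holds with $b$ and $c$ exchanged. By \eqref{geom}, over all flips after block $0$, the total multipliers for $b$ and for $c$ are at most $q$ raised to
$$\frac{A\beta\tau_\infty}{1-\beta}\qquad\text{and}\qquad\frac{\big(1+\beta+k(k-1)\beta\big)\tau_\infty}{1-\beta}.$$
By Lemma \ref{first}, the initial errors are at most $q$ raised to $(4k-2)\tau_\infty-2$ and to $(4k-3)\tau_\infty-2$. The following table gives upper bounds for these four exponents.
$$\begin{array}{c|cc|cc}
&\text{initial error in }b&\text{multiplier}&\text{initial error in }c&\text{multiplier}\\\hline
k=2&-0.38&0.12&-0.65&0.50\\
k=3&-0.31&0.02&-0.48&0.20
\end{array}$$
In each case the sum is at most $-0.15$, and the new errors are smaller than the bounds for the initial ones.
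\end{proof}

So every flip has $a_1,a_2=1+o^*(1)$ from its time up to $\tau_\infty$. The series $b,c,a_1,a_2$ are quotients of Laurent polynomials with denominator $1+o^*(1)$. Hence their convergence, and all strict inequalities for their norms, persist at nearby points $(|x|,\tau)$.

Finally, consider a flip of $sv$ in $b$ in long block $j$. At $\tau=\tau_j$ we have $|v|=1$ and $\|b-sv\|<1$. So at this point \eqref{scalars} gives
\begin{equation}\label{zero}
a_1=1-\tbinom{s+1}2\kappa v^2+o^*(\kappa),\qquad a_2=1+\tbinom{s+1}2\kappa v^{-2}+o^*(\kappa).
\end{equation}
The same holds for the flips in $c$.

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{secproof}

For $n>0$, we say that the factor $1-\kappa^ay^n$ has its zeros at $\tau=a/n$.

\begin{lemma}\label{main}
Let $\tau^*<\tau_\infty$. There is a denominator $\Delta(y)$, independent of $q$, such that $\Delta(y)W(1,y)$ converges at $\tau^*$. If $\tau^*<1/(2A)$, the zeros of $\Delta$ can be taken among
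$$-\tfrac12,\ \tfrac18,\ \tfrac16,\ \tfrac3{14},\ \tfrac5{22},\ \tfrac7{30}\quad(k=2),\qquad\qquad-\tfrac12,\ -\tfrac14,\ \tfrac1{12},\ \tfrac1{10}\quad(k=3).$$
\end{lemma}

\begin{proof}
We may assume $\tau^*>0$. Take $\tau^{**}$ slightly larger than $\tau^*$ and not the time of a flip. Let $\delta>0$ be small and irrational. We work on the segment where $|x|=q^{-\delta}$ and $\tau$ runs from a large negative value to $\tau^{**}$. At its left end $W$ converges, and \eqref{start} holds there by continuation in $x$.

Each flip with time less than $\tau^{**}$ has a \emph{wall} on the segment, namely the point where $|v|=1$. The wall lies within $O(\delta)$ of the time. In a long block the walls are at
$$\log_q|Y|=0,\ \delta,\ 2\delta\quad(k=2),\qquad\log_q|Y|=0,\ \delta,\ \tfrac32\delta,\ 2\delta,\ 3\delta\quad(k=3).$$
In a short block they are ordered by the degree in $x$. So the walls are distinct and occur in the order of the flips. Between consecutive walls all current leading monomials have modulus less than $1$. At a wall, before the flip, only $v$ has modulus $1$. By Lemmas \ref{first} and \ref{later}, the errors $b-\bar b$ and $c-\bar c$ have norm less than $1$.

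Hence Lemma \ref{cont} applies between the walls, and Lemma \ref{wall} applies at each wall. Between walls we obtain
\begin{equation}\label{chain}
W=E(a_0)\prod E(a_1)E(a_2)\cdot\big(\text{a linear form in }\Theta(b,c)\text{ with convergent coefficients}\big),
\end{equation}
where the product is over the flips made so far. Near the next wall, the same holds with $E(a_1)\Phi$ in place of $\Theta(b,c)$. The series $E(a_0)$ is a unit. Each $E(a_1)$ and $E(a_2)$ is meromorphic from just before its wall to the end of the segment. So $W$ is meromorphic on the segment.

Factors of its denominator that do not involve $y$ are units, since $\delta$ is irrational. We discard them. Replacing $1-m$ by $1-m^{-1}$ where necessary, we give the other factors positive degree in $y$. This yields $\Delta(x,y)$ such that $\Delta W$ converges at $|x|=q^{-\delta}$, $\tau=\tau^{**}$. Each $x^ey^n$ in $\Delta W$ has $e\le kn+O(1)$. So $\Delta W$ converges at $|x|=1$, $\tau=\tau^{**}-k\delta\ge\tau^*$, and we may put $x=1$. No choice made here depends on $q$.

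Now let $\tau^{**}<1/(2A)\le\tau_1'$, so that only block $0$ occurs. By Lemma \ref{first}, the monomials in the factorizations of $a_1$ and $a_2$ are $\kappa^lx^ey^n$ with $l\ge1$ and $n\le Al$. Those with $l\ge2$ are $o^*(\kappa)$ for $0\le\tau<1/(2A)$, so they contribute units. By \eqref{zero}, those with $l=1$ contribute a positive power of $1-v^2$ to $E(a_1)$, and a power of $1-v^{-2}$ to $E(a_2)$. The latter is a unit where it is used, since $|v|>1$ there. So only the odd denominators of Lemmas \ref{cont} and \ref{wall} remain.

Such a factor $1-\kappa^{-1}z^{2\alpha}$ is needed only where $|z^\alpha|=q^{-1/2}$. In our range the errors $b-\bar b$ and $c-\bar c$ are $o^*(\varpi)$, so $\alpha$ involves only leading monomials. Let $n$ be the exponent of $\bar c$, and let $\gamma$ be the total exponent of the monomials of $R$. Since $|X_1|<1$ at $\tau^{**}$, the number $\gamma$ is bounded. Since $k<4$, the condition $\mathfrak q(\alpha)\le1$ then bounds $\alpha$, independently of $\delta$. So we may locate the zeros with $|x|=1$.

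If $\gamma=0$, then $\mathfrak q(\alpha)\ge(4-k)n^2/4$, so $n\le k-1$. The only solutions in our range are $\tau=-1/(2n)$, before block $0$. If $\gamma\ge1$, we need $n\tau+\gamma(1-2k\tau)=\frac12$, that is,
$$\tau=\frac{2\gamma-1}{2(2k\gamma-n)}\in\Big(0,\frac1{2A}\Big).$$
For $k=3$ this forces $\gamma=1$ and $n\le1$. For $k=2$ it forces $n\le1$, and then $\mathfrak q(\alpha)\le1$ gives $\gamma=1$ if $n=0$, and $\gamma\le4$ if $n=1$. These are the values listed.
\end{proof}

We now prove the two theorems. We may assume that $\epsilon$ is small. Let $\Delta_2$ be given by Lemma \ref{main} for $\tau^*=\tau_\infty-\epsilon/2$. Choose $\tau^\circ<1/(2A)$ such that $\Delta_2$ has no zeros in $[\tau^\circ,1/(2A))$, and let $\Delta_1$ be given by the second part of the lemma for $\tau^\circ$. The factors of $\Delta_2$ with zeros outside $[\tau^\circ,\tau^*]$ are units on this interval, so they can be removed from $\Delta_1\Delta_2$. Let $\Sigma_k$ be the set of numbers $\frac12-\tau$, where $\tau$ runs over the remaining zeros. It has the properties stated in the theorems.

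Apply this with the prime field $\F_p$ as base field, and evaluate over $\F_q$, where now $q=p^l$. For a suitable even $N$, and with $\xi=q^{-1/2}y$, we obtain
$$\prod_{\sigma\in\Sigma_k}\big(1-(q^\sigma\xi)^N\big)^N\sum_{g\ge0}M_k(g)\xi^{2g+1}=\sum_nh(n)\xi^n,\qquad h(n)=\sum_\lambda c_{n,\lambda}\lambda^l .$$
Convergence at $\tau^*$ gives $|\lambda|\le p^{K+n(\theta_k+\epsilon/2)}$ whenever $c_{n,\lambda}\ne0$. Lemma \ref{betti} gives $\sum_\lambda|c_{n,\lambda}|\ll_\epsilon2^{(k+1)n}$. Hence
$$h(n)\ll_\epsilon q^K\,2^{(k+1)n}q^{n(\theta_k+\epsilon/2)} .$$

Choose $\theta'\in[\theta_k+3\epsilon/4,\theta_k+\epsilon]$ such that $\theta'+(k+1)\log_q2$ has distance $\gg_\epsilon1$ from $\Sigma_k$. The complex function $\sum M_k(g)\xi^{2g+1}$ is then meromorphic for $|\xi|\le2^{-k-1}q^{-\theta'}$, and it is $O_\epsilon(q^K)$ on the boundary circle. Move the contour in Cauchy's formula for $M_k(g)$ to this circle. The poles with $|\xi|=q^{-\sigma}$ contribute $q^{\sigma(2g+1)}$ times a quasi-polynomial of order $N$. For poles outside the circle we take the quasi-polynomial to be zero. The remaining integral gives the stated error, after increasing $K$ by $1$. \qed

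\section{Proof of Theorem \ref{th3}}\label{secopt}

We show that the generating series has zeros accumulating at $\tau_\infty$.

\begin{lemma}\label{zeros}
For all large $j$, the meromorphic series $W(1,y)/(1-Y_j^2)$ is represented at $\tau_j$ by a convergent series.
\end{lemma}

\begin{proof}
Let $\rho$ be the point $|x|=1$, $\tau=\tau_j$. Call a factor $1-m$ \emph{harmless} if $|m|\ne1$ at $\rho$. The denominator of the rational number $\tau_j$ divides $\deg Y_j$, which is odd. So no Tate monomial has modulus $q^{-1/2}$ at $\rho$, and every factor of an odd denominator is harmless.

By \eqref{rec}, $X_j$ and $Y_j$ generate the same group as $\kappa$ and $y$. As $|X_j|\neq1$ at $\rho$, the Tate monomials of modulus $1$ at $\rho$ are exactly the $x^eY_j^l$.

Repeat the proof of Lemma \ref{main} with $\tau_j<\tau^*<\tau^{**}<\tau'_{j+1}$. We examine the factors $1-m/\kappa$ of the series $E(a_1)$ and $E(a_2)$ in \eqref{chain} for which $|m|=|\kappa|$ at $\rho$.

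For block $0$, these $m$ lie in a finite set independent of $j$, because $a_1,a_2=1+o^*(1)$ on all of $[0,\tau_\infty]$. So $|\deg_ym|<\deg Y_j$ for large $j$.

Next take a later flip that precedes long block $j$, say a flip in $b$. By Lemma \ref{later}, $v^{\pm1}(b-\bar b)=o^*(1)$ and $|\kappa|H^4<1$. By \eqref{scalars}, $m/\kappa$ is then $1$, or $v^{\pm2}$, or $v^{\pm1}$ times a monomial of $\bar b$. By \eqref{degrees}, $|\deg_ym|\le2\deg X_j<\deg Y_j$. The same bound holds for flips in $c$.

In both cases it follows that $m/\kappa$ is a power of $x$. So the factor is a unit on the segment $|x|=q^{-\delta}$.

For long block $j$ we use \eqref{zero}. It shows that $E(a_1)$ contributes a positive power of $1-v^2$, and that $E(a_2)$ contributes a unit wherever it is used. The first flip of this block has $v=Y=x^eY_j$ for some $e$, so it supplies the factor $1-Y^2$ near its wall. Away from that wall, $1-Y^2$ is a unit.

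Thus $W/(1-Y^2)$ has a denominator $\Delta(x,y)$ on the segment with only harmless factors. In the power series $\Delta W/(1-Y^2)$, the degree in $x$ of the coefficient of $y^n$ is at most $C_jn+O(1)$, with $C_j$ independent of $\delta$. For small $\delta$ we may therefore put $x=1$ as before. Finally, $\Delta(1,y)$ is a unit at $\tau_j$.
\end{proof}

Suppose that the formula in Theorem \ref{th3} holds, and take $\F_p$ as base field. Put
$$F(y)=W(1,y)\prod_{\sigma\in\Sigma}\big(1-([p^{\sigma}]\varpi y)^{2N}\big)^N=\sum_nF_n\,y^n .$$
The product annihilates the main terms. So for each large $n$, the value of $F_n$ over $\F_q$ is $O_n(q^{K'+n(\theta-1/2)})$, where $K'$ does not depend on $n$ or $q$. For a finite sum with nonzero coefficients,
$$\limsup_{l\to\infty}\Big|\sum c_\lambda\lambda^l\Big|^{1/l}=\max|\lambda|.$$
Hence $\|F_n\|\le p^{K'+n(\theta-1/2)}$. Since $\frac12-\theta>\tau_\infty$, the series $F$ converges at $\tau_\infty$. It is not zero, as $M_k(0)=q$.

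On $[0,\tau_\infty]$, the function $\max_n(\log_p\|F_n\|+n\tau)$ is therefore the maximum of finitely many linear functions. So for large $j$, a single index $n$ attains the maximum at $\tau_j$. The substitution $y\mapsto[p^{\tau_j}]$ then sends $F$ to a nonzero series.

On the other hand, this substitution is a ring homomorphism on the series that converge at $\tau_j$, and it sends $Y_j$ to $1$. By Lemma \ref{zeros} it sends $F$ to zero. This contradiction proves Theorem \ref{th3}. \qed

\end{document}
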